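\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\wh}{\widehat}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rt}{\mathrm{root}}

\begin{document}

\title{Counting Visits in the FFT Computation Tree:\\
A Simple Dimension-Independent Sparse Fourier Transform}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the task of computing the Fourier transform of a signal on $\Z_n^d$, with $n$ a power
of two and $N=n^d$, under the promise that at most $k$ Fourier coefficients are non-zero.
Bringmann, Kapralov, Makarov, Nakos, Yagudin and Zandieh solved it deterministically, in every
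dimension, in time $k^2\, 2^{8\sqrt{\log k\log\log N}}\,\mathrm{poly}(\log N)$. Their algorithm is a
recursive search of the FFT computation tree with backtracking.

We give a simpler proof of their theorem, which also improves the bound to
$k^2\,\mathrm{poly}(\log N)$. Our algorithm walks down the tree $5k\log N$ times, guided by the number
of earlier visits to each node. It never checks whether a walk went wrong, because a counting
argument shows that few walks can. The proof is self-contained apart from Hoeffding's inequality.
\end{abstract}

\section{Introduction.}

A signal with few non-zero Fourier coefficients can often be transformed in much less time than it
takes to read it. Algorithms of this kind were developed for the Boolean cube in cryptography and
learning theory~\cite{GL89,KM93}, and later for other groups. For signals on $\Z_n^d$, of length
$N=n^d$ and with $k$ non-zero coefficients, the two extreme dimensions are well understood. For $d=1$
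there is a randomized algorithm with running time $O(k\log N)$~\cite{HIKP12}, and for $n=2$ there is a
deterministic one whose running time is almost linear in $k$~\cite{CI17}. The filters behind the first
result, however, become exponentially more expensive as $d$ grows.

Kapralov, Velingker and Zandieh~\cite{KVZ19} avoided this loss by introducing adaptive aliasing
filters, and obtained time $k^3\,\mathrm{poly}(\log N)$ in every dimension. The main theorem of
Bringmann, Kapralov, Makarov, Nakos, Yagudin and Zandieh~\cite[Theorem~1]{BKM23} lowers this to
\begin{equation}\label{eq:old}
k^2\cdot 2^{8\sqrt{\log k\cdot\log\log N}}\cdot\mathrm{poly}(\log N).
\end{equation}
Recently, Cheraghchi and Lyu~\cite{CL26} gave a dimension-independent algorithm which samples
non-adaptively and tolerates arbitrary noise. It is randomized, and the running time in their main
theorem grows as $k^{7/2}$. We know of no proof of~\eqref{eq:old} other than the original one.

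\paragraph{Our results.}
We prove~\eqref{eq:old} without its middle factor. The algorithm repeats a single walk down a tree,
and its analysis consists of one invariant and a few counting arguments. The conditional lower bound
and the noise-tolerant algorithm of~\cite{BKM23} are separate results, which we do not treat.

\section{Computational Task and Formal Result Statement.}\label{sec:results}

Throughout, $n\ge 2$ is a power of two, $N=n^d$, $L=\log_2 N$ and $1\le k\le N$. The notation
$\Ot(\cdot)$ hides factors polynomial in $L$. For $f\in\Z_n^d$ let $e_f(t)=e^{2\pi i f^\top t/n}$. We
expand a signal $y:\Z_n^d\to\C$ as
\[
y=\sum_{f\in\Z_n^d}\wh y(f)\,e_f ,
\]
which differs from the normalization of~\cite{BKM23} by a factor of $N$. We write $\|\wh y\|_0$ for the
number of non-zero coefficients, and call $y$ \emph{$s$-sparse} if $\|\wh y\|_0\le s$.

\begin{theorem}[Quadratic Time Exact Sparse FFT]\label{thm:main}
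There is a deterministic algorithm which, given $k$ and oracle access to a $k$-sparse signal
$x:\Z_n^d\to\C$, computes $\wh x$ in time $\Ot(k^2)$.
\end{theorem}

The theorem follows from Theorems~\ref{thm:correct} and~\ref{thm:time} in Section~\ref{sec:algorithm}.

\paragraph{The model.}
We use the model of~\cite{BKM23}. Arithmetic over $\C$ is exact and has unit cost, including
comparison with zero and evaluation of roots of unity. The word ``deterministic'' also has the same
meaning as there. The algorithm contains a fixed list of $\Ot(k)$ sample points, which depends only on
$n,d,k$, and it is correct on every input. In~\cite{BKM23} the fixed points form sets with the
Restricted Isometry Property (RIP), and here they come from Lemma~\ref{lem:test}. In both cases their
existence is proved by the probabilistic method, and no explicit construction is given.

\section{Techniques and Comparison with Previous Work.}

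\subsection{Previous Techniques.}

The frequencies are the leaves of a binary tree of depth $L$. The algorithm of~\cite{KVZ19} searches
this tree and subtracts each coefficient it finds. To look inside a subtree it must filter out the
non-empty subtrees that branch off above it, and each of them doubles the cost of a sample. It then
takes $\Ot(k)$ filtered samples to decide whether the subtree is empty.

The key observation of~\cite{BKM23} is that most subtrees contain far fewer than $k$ active
frequencies, so that smaller tests will do if their mistakes can be repaired. Their algorithm guesses a
small sparsity budget for a subtree, solves it recursively, verifies the answer with a larger budget,
and discards it if the verification fails. The cubic algorithm serves as the base case and needs its
own analysis. The running time is bounded through two recurrences. Each level of recursion loses a
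polylogarithmic factor, and optimizing the number of levels gives~\eqref{eq:old}.

\subsection{Our Techniques.}

We keep the tree, the filters and the zero tests of~\cite{KVZ19}, and the idea from~\cite{BKM23} of
running tests that may be too small. The guessing, verification and recursion are replaced by one
counter per node, the number $c(v)$ of walks that have visited $v$. It is used in three ways.

\begin{itemize}
\item \emph{It sets the size of the tests at $v$.} If $k_v$ active frequencies lie below $v$, the tests are
large enough after at most $2k_v$ visits. The numbers $k_v$ sum to at most $k$ on each level, so at most
$2kL$ walks ever meet a test that is too small. Each of them writes at most one wrong coefficient,
which later walks remove like any other part of the residual.

\item \emph{It chooses the direction.} When both children look non-empty, the walk enters the less
visited one. The filter doubles in cost but the counter at least halves, so filters stay cheap.

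\item \emph{It decides when to recompute.} Test values are stored, and are erased only when the counter
of an ancestor reaches a power of two. As a result only $\Ot(k)$ of them are ever computed.
\end{itemize}

Some of these devices are familiar. Leaving wrong estimates for later rounds to correct is common in
sparse recovery, see for example~\cite{HIKP12}. The halving argument is an online form of the Kraft
averaging in~\cite{KVZ19,BKM23}. Visit counters and growing a tree by one node per walk are known from
Monte Carlo tree search~\cite{Cou06}, and rebuilding upon doubling is folklore in data structures.

\section{Machinery from Previous Work: Filters and Zero Tests.}\label{sec:machinery}

\subsection{The FFT Computation Tree and Aliasing Filters.}

Encode $f\in\Z_n^d$ by $L$ bits, listing the coordinates in order, each from its least significant bit
to its most significant bit. A \emph{node} of depth $j$ is the set of all frequencies with a prescribed
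prefix of $j$ bits, and its two \emph{children} prescribe one more bit. Thus the root is $\Z_n^d$, the
leaves are the singletons, and the nodes of each depth partition $\Z_n^d$. For a signal $y$ and a node
$v$ let
\[
y_v=\sum_{f\in v}\wh y(f)\,e_f .
\]

Let $u$ be a node other than the root, and suppose that the last bit it prescribes is the bit of value
$2^b$ in coordinate $j$. Then, for some integer $\rho$, we have $f_j\equiv\rho$ on $u$ and
$f_j\equiv\rho+2^b$ on the sibling of $u$, both modulo $2^{b+1}$. Let $g\in\Z_n^d$ have $n/2^{b+1}$ in
coordinate $j$ and zeros elsewhere, and define the linear operator $P_u$ by
\begin{equation}\label{eq:time}
(P_u y)(t)=\tfrac12\Big(y(t)+e^{-2\pi i\rho/2^{b+1}}\,y(t+g)\Big).
\end{equation}
Products of these operators are the adaptive aliasing filters of~\cite{KVZ19}.

\begin{lemma}[Filter properties]\label{lem:filter}
\leavevmode
\begin{enumerate}
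\item If $u$ is a child of $v$, then $P_u y_v=y_u$ for every signal $y$.
\item Let $F$ be a product of $w\le L$ operators $P_u$. Given oracle access to $x$ and the non-zero
Fourier coefficients of a signal $\chi$, any one value of $F(x-\chi)$ can be computed in time
$\Ot(2^w+\|\wh\chi\|_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Substituting $e_f$ into~\eqref{eq:time} gives
\begin{equation}\label{eq:freq}
P_u e_f=\tfrac12\Big(1+e^{2\pi i(f_j-\rho)/2^{b+1}}\Big)e_f .
\end{equation}
This is $e_f$ for $f$ in $u$ and $0$ for $f$ in the sibling of $u$, which proves the first claim. For
the second, compute the value of $Fx$ from $2^w$ samples of $x$ by~\eqref{eq:time}, and the value of
$F\chi$ term by term by~\eqref{eq:freq}.
\end{proof}

\subsection{Zero Tests.}

\begin{lemma}[Test sets]\label{lem:test}
There is a sequence of points of $\Z_n^d$ with the following property. For every integer $s\ge1$, no
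non-zero $s$-sparse signal vanishes on the set $A_s$ of its first $160\,s(L+2)^3$ points. A uniformly
random sequence has this property with probability at least $1-N^{-2}$.
\end{lemma}

Sets of this size are also provided by the RIP theorem for subsampled Fourier matrices~\cite{HR17}, on
which~\cite{BKM23} relies. We do not need that theorem, and give a short direct proof in
Appendix~\ref{app:test}. We fix one such sequence from now on.

\section{Exactly $k$-Sparse FFT by Counting Visits.}\label{sec:algorithm}

Algorithm~\ref{alg:main} maintains an approximation $\chi$, stored as a list of Fourier coefficients.
We always write $r=x-\chi$ for the current \emph{residual}. Every node $v$ has a counter $c(v)$. A node
$u$ other than the root may also have a \emph{table} $Y_u$, which is meant to hold the values of $r_u$
on a test set. Only the visited nodes and their children are kept in memory. The filter $F$ is stored
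as a list of its factors and evaluated by Lemma~\ref{lem:filter}.

\begin{algorithm}[ht]
\caption{Exact Sparse FFT}\label{alg:main}
\begin{algorithmic}[1]
\Procedure{CountingSFT}{$x,k$}
  \State $\chi\gets0$; all counters are $0$; no node has a table
  \State run \textsc{Walk} $R:=5kL$ times
  \State \Return $\wh\chi$
\EndProcedure
\Statex
\Procedure{Walk}{}
  \State $v\gets\rt$; $F\gets$ identity
  \Loop
    \State $c(v)\gets c(v)+1$ \label{line:count}
    \State \textbf{if} $c(v)$ is a power of two \textbf{then} erase the tables of all proper
           descendants of $v$ \label{line:erase}
    \If{$v$ is a leaf $\{f\}$}
      \State $z\gets(Fr)(0)$; $\chi\gets\chi+z\,e_f$ \label{line:estimate}
      \State subtract $z\,e_f$, entry by entry, from every table $Y_u$ with $f\in u$ \label{line:update}
      \State \Return
    \EndIf
    \State \textbf{if} $c(v)=1$ \textbf{then return} \label{line:first}
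    \For{each child $u$ of $v$ that has no table}
      \State $Y_u\gets$ the values of $P_uFr$ on $A_{3c(v)}$ \label{line:build}
    \EndFor
    \State $U\gets\{\text{children $u$ of $v$}: Y_u\text{ has a non-zero entry}\}$ \label{line:test}
    \State \textbf{if} $U=\varnothing$ \textbf{then return}
    \State $v\gets$ the node of $U$ with the smallest counter, ties broken by a fixed rule
    \State \textbf{if} $|U|=2$ \textbf{then} $F\gets P_vF$
  \EndLoop
\EndProcedure
\end{algorithmic}
\end{algorithm}

\subsection{Correctness of \textsc{CountingSFT}.}

The following notions appear only in the analysis.

\begin{definition}[Mature nodes and good walks]
Let $k_v$ be the number of $f\in v$ with $\wh x(f)\ne0$, and let $\theta_v$ be the smallest number in
$\{1,2,4,\dots\}$ that exceeds $k_v$. The node $v$ is \emph{mature} once $c(v)\ge\theta_v$. A walk is
\emph{good} if every internal node it visits is mature after the increment in line~\ref{line:count},
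and \emph{bad} otherwise.
\end{definition}

We first show that a walk makes no mistake as long as it meets only mature nodes, whatever the earlier
walks have done.

\begin{lemma}[Invariant of \textsc{Walk}]\label{lem:invariant}
Suppose that a walk arrives at a node $v$ whose proper ancestors are all mature.
\begin{enumerate}
\item[(1)] On arrival, $Fr=r_v$.
\item[(2)] If the walk reaches line~\ref{line:test} at $v$, and $v$ is mature by then, then $U$ is the
set of children $u$ with $r_u\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the depth of $v$, for all walks at once. Note that $r$ changes only at the end of a
walk.

Claim (1) is clear at the root. Otherwise, both claims held at the parent $p$ of $v$, so $Fr=r_p$ there.
If $|U|=2$ at $p$, the new filter maps $r$ to $P_vr_p=r_v$. If $|U|=1$, the filter is unchanged, and
$r_p=r_v$ by (2).

For (2), let $u$ be a child of $v$. Consider the moment at which its present table was built, by this
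walk or an earlier one, and let $s$ be the value of $c(v)$ at that moment. When a node becomes mature
its counter is a power of two, so all tables below it are erased. Hence $v$ and all its ancestors were
already mature when $Y_u$ was built. By (1), applied to the walk that built it, $Y_u$ was created as the
restriction of $P_ur_v=r_u$ to $A_{3s}$. Line~\ref{line:update} keeps it equal to the restriction of the
current $r_u$.

It remains to check that $A_{3s}$ is large enough. We have $k_v<s$, because $v$ was mature. We still
have $c(v)<2s$, because the interval $(s,2s]$ contains a power of two and $Y_u$ has not been erased. Each
walk changes at most one coefficient of $\chi$, and it visits $v$ if that frequency lies in $v$.
Therefore $r_u$ has at most $k_v+c(v)<3s$ non-zero coefficients. By Lemma~\ref{lem:test}, $Y_u$ has a
non-zero entry if and only if $r_u\ne0$.
\end{proof}

\begin{theorem}[Correctness of Algorithm~\ref{alg:main}]\label{thm:correct}
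If $x$ is $k$-sparse, then \textsc{CountingSFT}$(x,k)$ returns $\wh x$.
\end{theorem}

\begin{proof}
\emph{A good walk that starts with $r\ne0$ decreases $\|\wh r\|_0$ by one.} Suppose that it is at an
internal node $v$ with $r_v\ne0$, as it is initially. It does not stop in line~\ref{line:first}. Indeed,
$c(v)=1$ would give $k_v=0$, since $v$ is mature, and $\chi_v=0$, since no earlier walk visited $v$;
together these give $r_v=0$. By Lemma~\ref{lem:invariant}(2), the walk therefore moves to a child $u$
with $r_u\ne0$. In the end it reaches a leaf $\{f\}$ with $\wh r(f)\ne0$. There $z=\wh r(f)$ by
Lemma~\ref{lem:invariant}(1), so line~\ref{line:estimate} cancels this coefficient.

\emph{There are at most $2kL$ bad walks.} A bad walk is one of the first $\theta_v-1$ walks to visit
some internal node $v$, and $\theta_v-1\le2k_v$. The numbers $k_v$ sum to at most $k$ on each of the $L$
levels of internal nodes.

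A bad walk increases $\|\wh r\|_0$ by at most one. Once $r=0$ it stays zero, because
line~\ref{line:estimate} then gives $z=0$. So if $r\ne0$ at the end, then each of the at least $3kL$
good walks started with $r\ne0$, and
\[
0<\|\wh r\|_0\le k+2kL-3kL\le0 ,
\]
a contradiction.
\end{proof}

\subsection{Running Time of \textsc{CountingSFT}.}

\begin{theorem}[Running time of Algorithm~\ref{alg:main}]\label{thm:time}
\textsc{CountingSFT}$(x,k)$ runs in time $\Ot(k^2)$.
\end{theorem}

\begin{proof}
\emph{Each value in lines~\ref{line:estimate} and~\ref{line:build} costs $\Ot(R)$.} Fix a walk, and let
$c_0$ denote the counters just before it starts. The values of $c_0$ at the two children of a node $v$
sum to at most $c_0(v)$. So $c_0$ never increases along the walk, and it at least halves whenever $F$
gains a factor, since the walk then enters the child with the smaller counter. If $F$ has $w$ factors at
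$v$, it follows that
\[
2^w\,c_0(v)\le c_0(\rt)<R .
\]
The walk passes line~\ref{line:first} only if $c_0(v)\ge1$, and then $2^w<R$. Every filter that we
evaluate has at most one factor more than such an $F$. Since $\|\wh\chi\|_0\le R$, the claim follows from
Lemma~\ref{lem:filter}.

\emph{Only $\Ot(R)$ table entries are ever created.} Let $C(v)\le R$ be the final value of $c(v)$, and
let $u$ be a child of $v$. The table of $u$ is erased only when the counter of one of its at most $L$
proper ancestors reaches a power of two. Hence it is built $O(L\log R)=\Ot(1)$ times, each time with
$\Ot(C(v))$ entries. Each walk visits at most $L$ internal nodes, so the sum of $C(v)$ over all internal
nodes is at most $RL$. This proves the claim.

Creating all the entries therefore takes time $\Ot(R^2)$, and so do the at most $R$ executions of
line~\ref{line:estimate}. A walk reads each entry at most once and updates it at most once, which takes
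time $\Ot(R)$. It executes line~\ref{line:erase} at most $L+1$ times, each by a scan of the $O(RL)$ nodes
in memory. The total over $R$ walks is $\Ot(R^2)=\Ot(k^2)$. The only fixed sample points used are the
$\Ot(k)$ points of $A_{3R}$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\appendix
\section{Proof of Lemma~\ref{lem:test}.}\label{app:test}

The argument adapts to complex signals the one that Haviv and Regev~\cite{HR16} gave for Boolean
functions. Its sampling step is Maurey's empirical method, also used by Bruck and
Smolensky~\cite{BS92}. We need Hoeffding's inequality~\cite{Hoe63}: the average of $m$ independent
random variables with values in $[-1,1]$ deviates from its expectation by $\epsilon$ or more with
probability at most $2e^{-m\epsilon^2/2}$.

\begin{proof}
Let $\ell=L+2$, so that $2^\ell=4N$. Every signal is $N$-sparse and the sets $A_s$ are nested. It
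therefore suffices to show that a random sequence fails for each fixed $s\le N$ with probability at most
$N^{-3}$. We will find, inside the support of every non-zero $s$-sparse signal, a large set that belongs
to a small family.

Let $y\ne0$ be $s$-sparse, scaled so that
$\sum_f\big(|\mathrm{Re}\,\wh y(f)|+|\mathrm{Im}\,\wh y(f)|\big)=1$. Then $y$ is a convex combination of
the $4N$ functions $\pm e_f,\pm ie_f$, so $|y|\le1$ everywhere. For uniform $t$, Parseval's identity and
the Cauchy--Schwarz inequality give $\E_t|y(t)|^2\ge1/(2s)$. Splitting the values of $|y|^2$ into dyadic
ranges, we get
\[
\frac1{2s}\le\frac1{4N}+\sum_{q\in\{2,4,\dots,2^\ell\}}\frac2q\cdot\Pr_t\big[|y(t)|^2>1/q\big].
\]
As $s\le N$, one of these $\ell$ values of $q$ satisfies
\begin{equation}\label{eq:level}
\Pr_t\big[|y(t)|>1/\sqrt q\,\big]\ge\frac{q}{8s\ell}.
\end{equation}

Draw $m=16q\ell$ functions independently according to the weights of the convex combination, and let $h$
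be their average. Apply Hoeffding's inequality to the real and imaginary parts, with
$\epsilon=1/\sqrt{8q}$. For each $t$, the probability that $|h(t)-y(t)|\ge1/(2\sqrt q)$ is at most
$4e^{-\ell}<1/N$. So some outcome $h$ satisfies $|h-y|<1/(2\sqrt q)$ everywhere. For this $h$ let
\[
B=\big\{t:|h(t)|\ge1/(2\sqrt q)\big\}.
\]
Then $y$ is non-zero at every point of $B$. Moreover, $B$ contains every $t$ with $|y(t)|>1/\sqrt q$, so
its density is at least $q/(8s\ell)$ by~\eqref{eq:level}.

It is thus enough that $A_s$ meets every set $B$ that arises in this way. For a given $q$ the set $B$ is
determined by $h$, so at most $(4N)^m=2^{16q\ell^2}$ sets arise as $y$ varies. Each is missed by
$160s\ell^3$ independent uniform points with probability at most $e^{-20q\ell^2}$. By the union bound,
the probability of failure is at most
\[
\sum_{q\ge2}2^{-4q\ell^2}\le2\cdot2^{-8\ell^2}\le N^{-3}. \qedhere
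\]
\end{proof}

\end{document}
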